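\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{parskip}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\providecommand{\Nn}{\mathbb{N}}
\providecommand{\Zz}{\mathbb{Z}}
\providecommand{\Rr}{\mathbb{R}}

\begin{document}
\title{Topological Factors of Subshifts of Linear Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every topological factor of a minimal subshift of linear complexity is either a subshift or uniformly rigid. Its covering dimension is at most $\limsup p(n)/n$, and if it is a closed connected manifold then it is a torus. Uniform rigidity cannot be improved to equicontinuity, and the conclusions fail under every superlinear bound on the complexity.
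\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction and Definitions}
In \cite{GZ} Gao and Ziegler showed that an infinite subshift factor of a rank-one subshift is isomorphic to it, and conjectured that the factor need not be assumed to be a subshift. The same gap appears throughout the theory of low complexity systems. The totally disconnected factors are well understood, by \cite{Du} for linearly recurrent subshifts and by \cite{DM, GH, Es} for systems of finite topological rank. Espinoza \cite[Question 1.8]{Es} asked whether the connected factors of such systems are equicontinuous, and remarked that he knew of no results even for linear complexity. Earlier restrictions concern special targets: subshifts of linear complexity have no nilfactors other than rotations \cite{HKM}, and a coding of a minimal translation of the $r$-torus by a piecewise translation has complexity at least $rn+1$ \cite{BB}. The following theorem applies to all factors.

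\begin{theorem*}
Let $(X,T)$ be an infinite minimal subshift of linear complexity, let $r=\lfloor\limsup_n p(n)/n\rfloor$, and let $(Y,S)$ be a topological factor of $(X,T)$.
\begin{enumerate}
\item Either $Y$ is isomorphic to an infinite subshift and the factor map is boundedly finite-to-one, or $Y$ is uniformly rigid.
\item For every $\epsilon>0$ there is a continuous map, with fibers of diameter less than $\epsilon$, from $Y$ to a compact abelian Lie group of dimension at most $r$. In particular, $\dim Y\leq r$.
\item If $Y$ is a connected ANR, then it is homotopy equivalent to a torus. If $Y$ is a closed connected manifold, then it is a torus.
\end{enumerate}
\end{theorem*}

Part (1) is a topological counterpart of King's theorem \cite{Ki} that proper factors of rank-one transformations are rigid. It implies that, apart from finitely many subshifts, all factors of $X$ are factors of a single uniformly rigid system (Corollary~\ref{cor:max}). The bound in (2) is attained for every $r$, by codings of toral translations of complexity $rn+1$ \cite{Ra, BB}. By (3), no minimal homeomorphism of a sphere of dimension at least $2$, or of the Klein bottle, is a factor of a subshift of linear complexity. Neither the conclusion of (1) nor the hypothesis of the theorem can be improved, in the following sense.

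\begin{theorem*}
There is a minimal subshift of linear complexity with a connected factor that is not equicontinuous. Moreover, if $g(n)/n\to\infty$, then the minimal subshifts with $p(n)\leq g(n)$ for all large $n$ include one of topological rank two with an infinite-dimensional factor, and one with a factor that is neither a subshift nor uniformly rigid.
\end{theorem*}

Thus, for linear complexity, the answer to Espinoza's question is negative as stated, and positive with uniform rigidity in place of equicontinuity.

A \textit{system} is a homeomorphism of a compact metric space, and a \textit{subshift} is a closed invariant subset of some $b^\Zz$ with the shift map $T$. The \textit{complexity} $p(n)$ of a subshift is the number of words of length $n$ occurring in it, and it is \textit{linear} if $p(n)\leq Cn$ for some integer $C$ and all $n\geq 1$. This class contains the primitive substitution subshifts, the codings of minimal interval exchanges, and the rank-one subshifts with bounded cutting and spacer parameters. A system $(Y,S)$ is \textit{uniformly rigid} \cite{GM} if $S^{k_i}\to\mathrm{id}$ uniformly for some $k_i\to\infty$. Finite systems are uniformly rigid. We write $\dim$ for covering dimension, and ANR for absolute neighborhood retract.

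Part (1) of the first theorem is proved in Section~\ref{dich}, and parts (2) and (3) in Section~\ref{tori}. The examples are constructed in Sections~\ref{lin} and~\ref{superlin}.

\section{Preliminaries}
We use the following published results.
\begin{enumerate}
\item[(F1)] An infinite minimal subshift of linear complexity has finite topological rank \cite[Theorem 5.5]{DDMP}.
\item[(F2)] A Cantor factor of a minimal system of finite topological rank is an odometer or a subshift \cite{DM, GH}.
\item[(F3)] A minimal subshift of finite topological rank has finitely many infinite subshift factors up to isomorphism \cite[Theorem 1.7]{Es}.
\item[(F4)] A subshift generated by a proper, primitive and recognizable sequence of substitutions on two-letter alphabets has topological rank at most two \cite{DDMP}.
\item[(F5)] Given $m$ nonatomic probability measures on $[0,1]$ and $\lambda\in[0,1]$, some union of at most $m$ intervals has measure $\lambda$ for each of them \cite{SW}.
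\end{enumerate}
A \textit{chord} of a path $\gamma$ is a vector $\gamma(b)-\gamma(a)$. Let $\gamma:[0,1]\to\Rr^r$ be piecewise linear, and write each coordinate of $\gamma'$ as a difference of two positive densities. Then (F5) gives
\begin{equation}\label{chord}
\text{for $0\leq\lambda\leq 1$, $\lambda(\gamma(1)-\gamma(0))$ is a sum of at most $2r$ chords of $\gamma$.}
\end{equation}

Until the end of Section~\ref{tori}, $X$ is an infinite minimal subshift with $p(n)\leq Cn$, and $\pi:(X,T)\to(Y,S)$ is a factor map. The first theorem is trivial for finite $Y$, so we take $Y$ infinite. It then has no periodic points. Let $d$ be a metric on $Y$, and put
$$ d_n(y,y')=\max_{|i|\leq n}d(S^iy,S^iy'). $$
The \textit{$n$-window} of $x\in X$ is the word $x[-n,n]$. Let $\epsilon_n$ be the maximum of $d(\pi x,\pi x')$ over all $x,x'$ with the same $n$-window. Then $\epsilon_n$ decreases to $0$, and $d_m(\pi x,\pi x')\leq\epsilon_n$ whenever $x$ and $x'$ have the same $(m+n)$-window.

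Fix $x\in X$. Call a time $i\geq0$ \textit{$n$-new} if the $n$-window of $T^ix$ differs from that of $T^tx$ for all $0\leq t<i$. By minimality, each $n$-window of a point of $X$ appears at exactly one $n$-new time. The next lemma is a familiar counting argument. Let $M=5C+1$.

\begin{lemma}\label{lem:new}
A set of $n$-new times with mutual distances at least $n$ has at most $M$ elements. Hence the $n$-new times are covered by $M$ intervals of $n$ integers each.
\end{lemma}

\begin{proof}
Let $i\geq n$ be $n$-new and let $0\leq j<n$. Then $i-j$ is $2n$-new, since an occurrence of its $2n$-window at a time $t\in[0,i-j)$ would give an occurrence of the $n$-window of $T^ix$ at $t+j<i$. There are $p(4n+1)\leq5Cn$ times that are $2n$-new. So the given set has at most $5C$ elements that are $\geq n$, and at most one other. The intervals are now chosen greedily from the left.
\end{proof}

\section{\label{dich}Subshifts and Uniformly Rigid Factors}
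The factors that are not subshifts will turn out to have the following strong form of uniform rigidity.

\begin{definition}\label{def:cyc}
The system $(Y,S)$ is \textit{approximately cyclic} if for every $\delta>0$ there are $k\geq1$ and $y_0\in Y$ such that
\begin{enumerate}
\item[(i)] $d(S^ky,y)\leq\delta$ for all $y\in Y$;
\item[(ii)] for every $y\in Y$ there is $0\leq j<k$ with $d_k(y,S^jy_0)\leq\delta$.
\end{enumerate}
\end{definition}

Since $Y$ has no periodic points, $k\to\infty$ as $\delta\to0$. So an approximately cyclic system is uniformly rigid. Odometers are approximately cyclic.

Below, $L$ ranges over the numbers $10\cdot2^m$. Let $N=40M$.

\begin{lemma}\label{lem:period}
Suppose that $y\in Y$ has more than $N$ preimages, or that its connected component is not a point. Then for all large $L$ there is $0<k_L<L/10$ with
$$ d_{2L}(S^{k_L}y,y)\leq\eta_L,\qquad\text{where }\eta_L=(2N+3)\epsilon_L. $$
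\end{lemma}

\begin{proof}
We first find, for large $L$, points $x_0,\dots,x_N\in X$ with distinct $4L$-windows such that $d_{3L}(\pi x_a,y)\leq(N+1)\epsilon_L$ for all $a$. In the first case we take them in $\pi^{-1}(y)$. In the second case, consider the cylinders given by $4L$-windows whose images meet the component of $y$. These images are closed and have $d_{3L}$-diameter at most $\epsilon_L$. They cover a connected set with more than one point, so their intersection graph is connected, and it has more than $N$ vertices when $L$ is large. Choose a connected subgraph with $N+1$ vertices, one of which contains $y$, and a point in each of the corresponding cylinders.

By Lemma~\ref{lem:new}, the $4L$-new times of a fixed point of $X$ are covered by $N$ intervals of $L/10$ integers. So the windows of some $x_a$ and $x_b$ appear at times $i$ and $i+k_L$, with $0<k_L<L/10$. Then $T^{k_L}x_a$ and $x_b$ have the same $3L$-window, and hence $d_{2L}(S^{k_L}\pi x_a,\pi x_b)\leq\epsilon_L$. The triangle inequality finishes the proof.
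\end{proof}

Lemma~\ref{lem:period} gives a different approximate period at each scale, and the errors $\eta_L$ need not be summable. The point of the next lemma is that only boundedly many of these errors can accumulate.

\begin{lemma}\label{lem:cyc}
Under the hypothesis of Lemma~\ref{lem:period}, $Y$ is approximately cyclic.
\end{lemma}

\begin{proof}
As $y$ is not periodic, $k_L\to\infty$. So there are arbitrarily large $L_0$ such that $k=k_{L_0}$ satisfies $k\leq k_L$ for all $L\geq L_0$. Fix one, and let $\eta=\eta_{L_0}$. We claim that
\begin{equation}\label{back}
\text{for each $i\geq k$ there is $i'\in[0,i-k]$ with $d_k(S^iy,S^{i'}y)\leq\eta$.}
\end{equation}
Let $L\geq L_0$ be least with $i\leq L$. Then $k_L\leq i$, because either $L=L_0$ or $i>L/2$. Since $i+k\leq2L$ and $\eta_L\leq\eta$, the time $i'=i-k_L$ is as required.

Now fix $x\in\pi^{-1}(y)$. Starting from any time $i\geq0$, repeat the following two moves. First replace the current time by the $2k$-new time of $x$ with the same $2k$-window. This does not increase the time, and it moves the corresponding point of $Y$ by at most $\epsilon_k$ in $d_k$. Then stop if the time is less than $k$, and otherwise apply (\ref{back}).

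The $2k$-new times met in this process decrease by at least $k$ in each round. Applying Lemma~\ref{lem:new} to every second one, we see that there are at most $2M$ rounds. Therefore $S^iy$ is within $\delta=2M(\eta+\epsilon_k)$, in $d_k$, of some $S^jy$ with $0\leq j<k$. The forward orbit of $y$ is dense, so the same holds for every $y'\in Y$. It follows also that $d(S^ky',y')\leq2\delta+\eta$. Both $\delta$ and $\eta$ tend to $0$ as $L_0\to\infty$.
\end{proof}

Suppose that $Y$ is not approximately cyclic. By Lemma~\ref{lem:cyc}, the fibers of $\pi$ have at most $N$ points and $Y$ is totally disconnected. So $Y$ is a Cantor system and not an odometer. By (F1) and (F2), it is isomorphic to a subshift.

An infinite subshift contains two distinct points that are \textit{asymptotic}, meaning that the distance between their $n$-th iterates tends to $0$ as $n\to\infty$. In a uniformly rigid system asymptotic points are equal, so the two cases exclude each other. This proves the following.

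\begin{theorem}\label{thm:dich}
Exactly one of the following holds: $Y$ is isomorphic to a subshift and $\pi$ is at most $(200C+40)$-to-one, or $Y$ is approximately cyclic.
\end{theorem}

\begin{corollary}\label{cor:max}
The system $X$ has a largest uniformly rigid factor. Up to isomorphism, only finitely many factors of $X$ are not factors of it, and they are subshifts. In particular, if $X$ is topologically mixing, then it has only finitely many factors, all of them subshifts.
\end{corollary}

\begin{proof}
Let $R$ be the intersection of the equivalence relations on $X$ induced by all factor maps onto uniformly rigid systems. Two asymptotic points of $X/R$ have the same image in each of these systems, so they are equal. Thus $X/R$ is not an infinite subshift, and it is uniformly rigid by Theorem~\ref{thm:dich}. The second assertion follows from Theorem~\ref{thm:dich}, (F1) and (F3). For the last one, note that a mixing, uniformly rigid system is a point.
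\end{proof}

\section{\label{tori}Approximation by Tori}
In this section we prove the remaining parts of the first theorem. Let $r=\lfloor\limsup p(n)/n\rfloor$.

\begin{theorem}\label{thm:tori}
For every $\epsilon>0$ there are a compact abelian Lie group $G$ of dimension at most $r$ and a continuous map $\psi:Y\to G$ whose fibers have diameter less than $\epsilon$. If $Y$ is an ANR, then $\psi$ can be chosen to have a left homotopy inverse.
\end{theorem}

We need a general lemma, which is a uniform version, for compact groups, of a theorem of Schreiber \cite{Sc} on approximate subgroups of $\Rr^r$. If $G$ is a compact abelian Lie group with a norm on its Lie algebra, we write $B(t)=\{\exp u:\|u\|\leq t\}$. Quotients of $G$ carry the quotient norm, so that $B(t)$ maps onto $B(t)$.

\begin{lemma}\label{lem:group}
There is a constant $c(r)$ with the following property. Let $G$ be as above, with $\dim G\leq r$. Let $\Sigma\subseteq G$ be a finite symmetric set with $0\in\Sigma$ and $\Sigma+\Sigma\subseteq\Sigma+B(1)$. Then there is a closed subgroup $H$ such that
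$$ \Sigma\subseteq H+B(9),\qquad H\subseteq\Sigma+B(c(r)), $$
and the exponential map of $G/H$ kills no nonzero vector of norm at most $90$.
\end{lemma}

\begin{proof}
We use induction on $r$, and consider two cases.

Suppose first that $\exp u\in\Sigma$ for some $u$ with $3\leq\|u\|\leq100$. Starting from $u_0=0$, choose $u_{j+1}$ with $\exp u_{j+1}\in\Sigma$ and $\|u_{j+1}-u_j-u\|\leq1$. Then $\|u_j\|\geq2j$. Apply (\ref{chord}) to the polygonal path $u_0,\dots,u_j$, whose steps have norm at most $101$. For $0\leq\lambda\leq1$, it shows that $\lambda u_j$ is within $204r$ of a sum of $4r$ vectors $\pm u_i$. Hence $\exp(\lambda u_j)$ lies in the compact symmetric set $\Sigma+B(208r)$.

Let $\omega$ be a limit point of $u_j/\|u_j\|$, and let $H_1$ be the closure of $\exp(\Rr\omega)$. Then $H_1\subseteq\Sigma+B(208r)$. Apply the induction hypothesis to the image of $\Sigma$ in $G/H_1$, and let $H$ be the preimage of the resulting subgroup. It is as required, provided $c(r)\geq c(r-1)+208r+1$.

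Suppose now that there is no such $u$. This includes the case $r=0$. Since $\Sigma-\Sigma\subseteq\Sigma+B(1)$, any $u$ with $\|u\|\leq99$ and $\exp u\in\Sigma-\Sigma$ has $\|u\|<4$. Also $\exp$ kills no nonzero vector of norm at most $99$, because such a vector has a multiple with norm in $[3,100]$.

It follows that $\sigma-\sigma'\in B(4)$ defines an equivalence relation on $\Sigma$, and that the classes form a finite abelian group $F$, where $[\sigma]+[\sigma']$ is the class of any element of $\Sigma\cap(\sigma+\sigma'+B(1))$. Choose representatives $\sigma_a$ for $a\in F$, and write
$$ \sigma_a+\sigma_b-\sigma_{a+b}=\exp u_{a,b},\qquad\|u_{a,b}\|\leq5. $$
The identity $u_{a,b}+u_{a+b,c}=u_{b,c}+u_{a,b+c}$ holds modulo the kernel of $\exp$, and therefore exactly. Let $m_a$ be the average of $u_{a,b}$ over $b\in F$. Averaging the identity over $c$ gives $u_{a,b}=m_a+m_b-m_{a+b}$. So $h(a)=\sigma_a-\exp m_a$ is a homomorphism.

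Put $H=h(F)$. Then $\Sigma\subseteq H+B(9)$ and $H\subseteq\Sigma+B(5)$. If $\exp u=h(a)$ and $\|u\|\leq90$, then $\sigma_a\in B(95)$. So $a=0$, and $u=0$.
\end{proof}

We turn to the proof of Theorem~\ref{thm:tori}. If $Y$ is a subshift, a finite group will do, and an infinite subshift is not an ANR. So by Theorem~\ref{thm:dich} we may assume that $Y$ is approximately cyclic.

There is an integer $A>8$ such that, for all large $k$, some $n\in[8k,Ak]$ satisfies $p(n+1)-p(n)\leq r$. Indeed, if there is no such $n$, then $p(Ak)\geq(r+1)(A-8)k$, which is impossible for $A$ and $k$ large.

Fix $\delta>0$, and take $k$ and $y_0$ as in Definition~\ref{def:cyc}, with $k$ so large that $\epsilon_k\leq\delta$ and such an $n$ exists. The constants in the notation $O(\cdot)$ will depend only on $C$ and $A$. Write $y\approx y'$ for $d_k(y,y')=O(\delta)$. We use the transitivity of $\approx$ only $O(1)$ times. Let
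$$ D(j)=\max_{y\in Y}d(S^jy,y). $$
This function is even and subadditive, and $D(k)\leq\delta$. We record two facts.
\begin{enumerate}
\item[(a)] If $y\approx y'$ and $|j|=O(k)$, then $S^jy\approx S^jy'$.
\item[(b)] If $|j|=O(k)$ and $S^jy\approx y$ for one $y$, then $D(j)=O(\delta)$.
\end{enumerate}
Fact (a) holds because $d_{bk}\leq d_k+2bD(k)$ for every integer $b\geq1$. For (b), take any $y'$. By (ii) and (a), $y'\approx S^iy$ for some $|i|<k$. Then $S^jy'\approx S^iS^jy\approx S^iy\approx y'$.

Our first task is to assign a phase to each point of $X$. Let $m=\lfloor n/2\rfloor$ and $w(x)=x[-m,n-1-m]$. This word contains the $3k$-window of $x$, so $w(x)=w(x')$ implies $\pi x\approx\pi x'$. Consider the Rauzy graph, whose vertices and edges are the words of lengths $n$ and $n+1$ in $X$. Each $x$ determines an edge from $w(x)$ to $w(Tx)$. There are $p(n)=O(k)$ vertices, and at most $r$ more edges than vertices.

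Choose $z\in X$ and $q\geq1$ such that $w(z),\dots,w(T^{q-1}z)$ are distinct and $w(T^qz)=w(z)$. Beyond this cycle, the forward orbit of $z$ traverses all the other edges. Whenever it leaves an old vertex by a new edge, it runs through new vertices, possibly none, until it again reaches a vertex already seen. Call such a stretch an \textit{ear}, and call its last edge \textit{special}. Each ear adds one more edge than vertices, so there are at most $r$ ears.

Define $t(w(T^iz))=i$ for $0\leq i<q$, and extend $t$ to all vertices by letting it increase by $1$ along the nonspecial edges of the ears. Then $0\leq t<p(n)$. Each ear is a segment of an orbit and has length $O(k)$. So (a), applied once for each ear, gives
\begin{equation}\label{phase}
\pi x\approx S^{t(w(x))}\pi z\qquad\text{for all }x\in X.
\end{equation}
The \textit{phase} of $x$ is $\theta(x)=t(w(x))\bmod q$. The map $\theta:X\to\Zz/q\Zz$ is locally constant and onto.

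We note that $D(j)=O(\delta)$ for every multiple $j$ of $q$ with $|j|=O(k)$. If $0<j\leq\max(q,k)$, then $T^jz$ and $z$ have the same $2k$-window, because $z[-m,n-1-m+q]$ has period $q$; so (b) applies. In general, $j$ is a sum of $O(1)$ such numbers or their negatives.

We may therefore call an element of $\Zz/q\Zz$ \textit{small} if $D(j)=O(\delta)$ for one, or equivalently each, representative $j$ of size $O(k)$. Sums and differences of $O(1)$ small elements are small. By (\ref{phase}), (a) and (b),
\begin{enumerate}
\item[(c)] $\pi x\approx\pi x'$ if and only if $\theta(x')-\theta(x)$ is small.
\end{enumerate}
In the same way, the \textit{jump} $\theta(Tx)-\theta(x)-1$ is small. It depends only on the edge determined by $x$, and it vanishes unless this edge is special. Let $\phi:\Zz^r\to\Zz/q\Zz$ be the homomorphism that sends the $i$-th basis vector to the jump of the $i$-th special edge, or to $0$ if there is no such edge. With $I=[-1,1]^r$, every element of $\phi(I\cap\Zz^r)$ is small.

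Next we study the phases within a fiber of $\pi$. Let
$$ \Sigma=\{\theta(x')-\theta(x):\pi x=\pi x'\}. $$
This set is symmetric, contains $0$, and consists of small elements. Call a path $0=z_0,\dots,z_l$ in $\Zz^r$ \textit{admissible} if $l\leq q$, its steps lie in $I$, and $\phi(z_i)\in\Sigma-\Sigma$ for all $i$. Let $K$ be the convex hull of $I$, the vertices of all admissible paths, and their negatives. It is the unit ball of a norm on $\Rr^r$. We claim that
\begin{enumerate}
\item[(d)] $\phi(v)$ is small for every $v\in\Zz^r$ of norm $O(1)$.
\end{enumerate}
By Carath\'eodory's theorem, $v$ is the sum of a vector in $O(1)I$ and $O(1)$ terms $\pm\lambda z_l$, where $0\leq\lambda\leq1$ and $z_l$ ends an admissible path. By (\ref{chord}), each $\lambda z_l$ is a sum of at most $2r$ chords of this path, and each chord lies in $z_i-z_j+I$ for two of its vertices. Thus $v$ is the sum of $O(1)$ signed vertices of admissible paths and an integer vector in $O(1)I$. This proves (d).

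Form the compact abelian Lie group
$$ G_0=\big((\Zz/q\Zz)\times\Rr^r\big)\big/\{(\phi(v),-v):v\in\Zz^r\}, $$
and give its Lie algebra $\Rr^r$ the above norm. The group $\Zz/q\Zz$ embeds in $G_0$, and $G_0=\Zz/q\Zz+B(1)$. Moreover, $\exp v\in\Zz/q\Zz$ exactly when $v\in\Zz^r$, and then $\exp v=\phi(v)$. So by (d),
\begin{enumerate}
\item[(e)] every element of $\Zz/q\Zz$ that lies in $\Sigma+B(O(1))$ is small.
\end{enumerate}

We now check that $\Sigma+\Sigma\subseteq\Sigma+B(1)$. Let $\pi x_1=\pi x_1'$ and $\pi x_2=\pi x_2'$, and put $o_i=\theta(T^ix_2')-\theta(T^ix_2)$. These elements lie in $\Sigma$, and $o_{i+1}-o_i\in\phi(I\cap\Zz^r)$. After erasing loops from $o_0,\dots,o_i$, we can lift its steps to an admissible path. Hence $o_i\in o_0+B(1)$ for all $i\geq0$.

By minimality and compactness there are times $i\geq0$ along which $T^ix_2\to x_1'$ and $T^ix_2'$ converges to some $x''$. Then $\pi x''=\pi x_1$ and $\theta(x'')-\theta(x_1')\in o_0+B(1)$. Therefore
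$$ \big(\theta(x_1')-\theta(x_1)\big)+o_0\in\theta(x'')-\theta(x_1)+B(1)\subseteq\Sigma+B(1), $$
as required.

Let $H\leq G_0$ be given by Lemma~\ref{lem:group}. Put $G=G_0/H$, and let $\bar\theta:X\to G$ be the map induced by $\theta$. On each fiber of $\pi$, any two values of $\bar\theta$ differ by an element of $B(9)$. We define $\psi$ by averaging these values.

For each of the finitely many values $a$ of $\bar\theta$, let $U_a$ be an open neighborhood of the closed set $\pi(\bar\theta^{-1}(a))$, chosen so that disjoint sets get disjoint neighborhoods. Let $(\lambda_a)$ be a partition of unity subordinate to $(U_a)$. Given $y$, choose $a_0$ with $y\in U_{a_0}$. Each $a$ with $y\in U_a$ equals $a_0+\exp u_a$ for a unique $u_a$ of norm at most $9$. Put
$$ \psi(y)=a_0+\exp\Big(\sum_a\lambda_a(y)u_a\Big). $$
This does not depend on $a_0$, since $\exp$ kills no nonzero vector of norm at most $27$. So $\psi$ is continuous, and $\psi(\pi x)\in\bar\theta(x)+B(9)$ for all $x$. In particular, $\psi(Y)+B(10)=G$.

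If $\psi(\pi x')-\psi(\pi x)\in B(O(1))$, then in $G_0$ we have
$$ \theta(x')-\theta(x)\in H+B(O(1))\subseteq\Sigma+B(O(1)). $$
By (e) and (c) we conclude that
\begin{equation}\label{fibers}
\psi(y')-\psi(y)\in B(O(1))\quad\text{implies}\quad d(y,y')=O(\delta).
\end{equation}
As $\delta$ was arbitrary, the first assertion of Theorem~\ref{thm:tori} follows.

Suppose now that $Y$ is an ANR. Embed it in Hilbert space as a retract of a neighborhood, and let $d$ be the induced metric. Cover $G$ by finitely many open sets $\psi(y_i)+\{\exp u:\|u\|<11\}$, take a subordinate partition of unity $(\mu_i)$, and put $\chi(g)=\sum_i\mu_i(g)y_i$. By (\ref{fibers}), the image of $\chi$ is within $O(\delta)$ of $Y$, and $\chi\psi$ is within $O(\delta)$ of the identity. For small $\delta$ we can compose $\chi$, and the linear homotopy from $\chi\psi$ to the identity, with the retraction. This completes the proof of Theorem~\ref{thm:tori}.

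Pulling back fine open covers of $G$ of order at most $r+1$, we obtain $\dim Y\leq r$. If $Y$ is a connected ANR, then $\psi(Y)$ lies in one component of $G$, so $Y$ is a homotopy retract of a torus. Hence $Y$ is aspherical, its fundamental group is free abelian of finite rank, and it is homotopy equivalent to a torus. Finally, a closed manifold that is homotopy equivalent to a torus is homeomorphic to it (see \cite{Lu}). The first theorem of the introduction is now proved.

\section{\label{lin}A Connected Factor That Is Not Equicontinuous}
\begin{theorem}\label{thm:lin}
There is a minimal subshift of linear complexity with a connected factor that is not equicontinuous.
\end{theorem}

The factor will be built from folded circle maps that commute with rational rotations, an idea that goes back to Anosov and Katok \cite{AK} and Handel \cite{Ha}. In this section all implied constants are absolute.

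Let $q_0=1$ and $q_1=3$. We define words $w_n^e$ of length $q_n+eq_{n-1}$, for $e\in\{-1,0,1\}$ and $n\geq1$, called \textit{$n$-blocks}. The three $1$-blocks are written with pairwise distinct symbols. Given an integer $m_n\geq4q_n$, to be specified below, put
$$ a_n=(w_n^0)^{m_n}w_n^1,\qquad b_n=(w_n^0)^{m_n}w_n^{-1},\qquad c_n^e=(w_n^0)^{m_n+e}w_n^1, $$
$$ w_{n+1}^e=a_n^{q_n}\,b_n^{q_n}\,c_n^e. $$
Thus $q_{n+1}=(2q_n+1)(m_n+1)q_n+q_{n-1}$. We call the $2q_n+1$ words $a_n$, $b_n$, $c_n^e$ in this product its \textit{pieces}, and number them from $0$.

Let $X$ be the subshift generated by the blocks. It is minimal, since each $(n+1)$-block contains all three $n$-blocks. Each point has a unique decomposition into $n$-blocks, which is determined locally. Indeed, pieces end at the blocks $w_n^{\pm1}$, and an $(n+1)$-block ends with the piece that follows a run of $b_n$'s.

To bound the complexity, list the families $\{w_n^e\}$ and $\{a_n,b_n,c_n^e\}$ alternately. Each family has at most four words, with lengths within a factor $2$ of each other. Each of its words is a product of at most three powers of words of the preceding family. Let $h<h'$ be the least lengths in two consecutive families, and let $h\leq\ell<h'$. A word of length $\ell$ lies in a product of two words of the later family, and hence in one of $16$ products of at most six powers. At most $2h+\ell$ distinct words of length $\ell$ start within any one of these powers. So $p(\ell)\leq96(2h+\ell)\leq288\ell$.

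Define $p_n$ by the same recursion as $q_n$, with $p_0=0$ and $p_1=1$. Let $\alpha_n=p_n/q_n$ and $s_n=(-1)^{n-1}$. Then
$$ q_{n-1}\alpha_n\equiv s_n/q_n\pmod1,\qquad\alpha_{n+1}-\alpha_n=s_{n+1}/(q_nq_{n+1}). $$
If the origin of $x\in X$ is at position $i\geq0$ in its $n$-block, put $t_n(x)=i\alpha_n\in\Rr/\Zz$. Then $t_n(Tx)=t_n(x)+\alpha_n$, except for an extra term $-es_n/q_n$ on leaving a block $w_n^e$.

Let $\Lambda(u)=2\,\mathrm{dist}(u,\Zz)$, and define circle maps of degree one by
$$ g_n(t)=t-s_n\Lambda(q_nt),\qquad F_1=\mathrm{id},\qquad F_{n+1}=F_n\circ g_n. $$
The Lipschitz constant of $F_{n+1}$ depends only on $q_1,\dots,q_n$. Choose $m_n$ so large that it is at most $2^{-n-1}q_{n+1}$.

Suppose that the origin of $x$ is at position $i$ in its $(n+1)$-block, and lies in piece $j$. Then $i/q_{n+1}=j/(2q_n)+O(1/q_n)$, and
$$ t_n(x)=i\alpha_n-s_n\frac{\min(j,2q_n-j)}{q_n}=i\alpha_{n+1}-s_n\Lambda(i/q_{n+1})+O(1/q_n). $$
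In other words, $t_n(x)=g_n(t_{n+1}(x))+O(1/q_n)$. So the continuous functions $F_n\circ t_n$ converge uniformly to a function $f:X\to\Rr/\Zz$, with error $O(2^{-n})$. Let $Y\subseteq(\Rr/\Zz)^\Zz$ be the factor consisting of the sequences $(f(T^ix))_{i\in\Zz}$.

For $|i|\leq q_n/2$ we have $f(T^ix)=F_n(t_n(x)+i\alpha_n)+O(2^{-n})$, and $t_n$ takes every value in $q_n^{-1}\Zz/\Zz$. So $Y$ is the Hausdorff limit of the continua
$$ \{(F_n(t+i\alpha_n))_{i\in\Zz}:t\in\Rr/\Zz\}, $$
and hence it is connected.

Finally, let $x$ and $x'$ have their origins at the start of $a_n^{q_n}$ and of $b_n^{q_n}$, respectively. They agree on $[0,m_nq_n)$, so their orbits in $Y$ come arbitrarily close at a common time when $n$ is large. Choose $j<q_n$ with $|2j/q_n-1/2|\leq1/q_n$. The $j$-th copies of $a_n$ and of $b_n$ start at most $2q_nq_{n-1}$ positions apart. So there are $q_n$ consecutive times $i$ at which both points are in the part $(w_n^0)^{m_n}$ of these copies. At these times
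$$ t_n(T^ix')-t_n(T^ix)=2js_n/q_n=1/2+O(1/q_n)\pmod 1, $$
and $t_n(T^ix)$ runs through $q_n^{-1}\Zz/\Zz$.

Since $F_n$ has degree one, the intermediate value theorem gives $t$ with $F_n(t+1/2)-F_n(t)=1/2$. Hence $f(T^ix)$ and $f(T^ix')$ are at distance $1/2-O(2^{-n})$ for some $i$. So $Y$ is not equicontinuous, and Theorem~\ref{thm:lin} is proved.

\section{\label{superlin}Superlinear Complexity}
\begin{theorem}\label{thm:superlin}
Let $g(n)/n\to\infty$. There are minimal subshifts $X$ and $X'$, with complexity at most $g(n)$ for all large $n$, such that $X$ has topological rank two and has a factor containing a Hilbert cube, and $X'$ has a factor that contains a Hilbert cube and is not uniformly rigid.
\end{theorem}

The factors resemble the almost automorphic systems of Floyd and Auslander \cite{Au}. To keep the rank equal to two, we encode a point of the cube by the position of a single word in a constant background.

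Give $\Omega=(\Rr/2\Zz)^\Nn$ the metric $\max_{i\geq1}2^{-i}\,\mathrm{dist}(\xi_i-\xi_i',2\Zz)$, and regard the Hilbert cube $Q=[0,1]^\Nn$ as a subset of $\Omega$. Let $\Psi:\Omega\to Q$ take each coordinate to its distance from $2\Zz$. This is a $1$-Lipschitz retraction. Fix $\alpha\in\Omega$ whose positive multiples are dense.

For $n\geq0$, choose $P_n$ such that $\{a\alpha:1\leq a\leq P_n\}$ is $2^{-n}$-dense in $\Omega$. The \textit{letters of level $n$} are $0,\dots,P_n$, and the \textit{value} of the letter $a$ is $a\alpha$. For $n\geq1$, $\xi\in\Omega$ and $j\in\Zz$, let $R_n=2^nP_n$ and
$$ \beta_n(\xi)_j=\max\Big(0,1-\frac{|j|}{R_n}\Big)\,\Psi(\xi+j\alpha)\in Q. $$
For $0\leq a\leq P_n$, the point $\beta_n(a\alpha)_j$ is within $2^{-n}$ of $\beta_n(0)_{j+a}$.

Let $V_n$ be the word $(\beta_n(0)_j)_{|j|\leq R_n}$ over $Q$. Let $U_n$ be a word of the same length, in nonzero letters of level $n-1$, whose values are within $2^{-n+1}$ of the entries of $V_n$. Given $N_n\geq3$, to be specified below, define for letters $a$ of level $n$ and for $\xi\in\Omega$
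\begin{align*}
\sigma_n(a)&=0^{N_n}\,U_nU_n\,0^{N_n}\ \,0^{P_n-a}U_n0^a\ \,0^{N_n},\\
\tau_n(\xi)&=0^{N_n}\,V_nV_n\,0^{N_n}\ \,(\beta_n(\xi)_j)_{-R_n-P_n\leq j\leq R_n}\ \,0^{N_n}.
\end{align*}
All these words have the same length $l_n$. The values of the letters of $\sigma_n(a)$ are within $3\cdot2^{-n}$ of the corresponding entries of $\tau_n(a\alpha)$.

Put $W_n(a)=\sigma_1\cdots\sigma_n(a)$ and $B_n(\xi)=\tau_1\cdots\tau_n(\xi)$. These words have length $h_n=l_1\cdots l_n$, and every entry of $B_n(\xi)$ is a $1$-Lipschitz function of $\xi$.

Let $X$ be the subshift generated by the words $W_n(0)$. It is minimal, because $W_n(0)$ occurs in every $W_{n+1}(a)$. The decomposition of a point into the words $W_n(a)$ is unique and locally determined. Indeed, at each level the runs of nonzero letters of length $2|U_n|$ locate the words $\sigma_n(a)$, and the position of the next run gives $a$.

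Let $v_n=W_{n-1}(0)$ and $u_n=\sigma_1\cdots\sigma_{n-1}(U_n)$. Both $u_{n+1}$ and $v_{n+1}$ are products of copies of $u_n$ and $v_n$, contain both words, and begin and end with $v_n$. This decomposition is also locally determined. By (F4), and since $X$ is infinite and so not an odometer, $X$ has topological rank two.

If the origin of $x\in X$ is at position $i$ in a word $W_n(a)$ of its decomposition, let $f_n(x)$ be entry $i$ of $B_n(a\alpha)$. The functions $f_n:X\to Q$ are continuous, and $f_n$ is within $3\cdot2^{-n}$ of $f_{n-1}$. Let $f$ be their limit, and let $Y\subseteq Q^\Zz$ be the factor consisting of the sequences $(f(T^ix))_{i\in\Zz}$.

Let $\xi\in Q$. Since $\beta_n(\xi)_0=\xi$, the word $B_n(\xi)$ extends $B_{n-1}(\xi)$ on both sides of a fixed position. These words therefore define a sequence $y_\xi\in Q^\Zz$ with $y_\xi(0)=\xi$, and $\xi\mapsto y_\xi$ is an embedding. Some letter of $U_n$ has value within $4\cdot2^{-n}$ of $\xi$, because the points $\Psi(j\alpha)$, $1\leq j\leq P_n$, are $2^{-n}$-dense in $Q$. So $B_{n-1}(\xi)$ is entrywise within $O(2^{-n})$ of a subword of a point of $Y$. Hence $y_\xi\in Y$, and $Y$ contains a Hilbert cube.

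To obtain $X'$, add a second coordinate $e\in\{0,1\}$ to the letters of every level, and substitute it by $e\mapsto01e0^{l_n-3}$. Let $X'$ be the subshift generated from the letters $(0,0)$. It is minimal as before, and its first coordinate gives a factor map onto $X$. Its second coordinate gives a subshift $Z$. The two words of level $n$ in $Z$ are distinct and have a common prefix of length at least $2h_{n-1}$, so $Z$ is infinite.

Let $Y'\subseteq Y\times Z$ be the image of $X'$. It factors onto $Z$, so it is not uniformly rigid. The letters of the words $U_n$ all occur with second coordinate $0$. So the argument above shows that $(y_\xi,\zeta)\in Y'$ for all $\xi\in Q$ and one fixed $\zeta\in Z$. Thus $Y'$ contains a Hilbert cube.

It remains to bound the complexity of $X'$, which is at least that of $X$. Let $h_{n-1}\leq\ell<h_n$. A word of length $\ell$ is determined by one of $h_{n-1}$ offsets and by $m=\lceil\ell/h_{n-1}\rceil+1$ consecutive letters of level $n-1$. These letters lie in the image of two letters of level $n$. There are at most $(2P_n+2)^2$ such images, and each has at most $6(2R_n+1)+4$ letters other than $(0,0)$.

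Since $m\leq3\ell/h_{n-1}$, we get $p(\ell)\leq c_n\ell$, where $c_n$ depends only on $P_n$ and $n$. Now choose $N_n$ so large that $g(\ell)\geq c_{n+1}\ell$ for all $\ell\geq h_n$. Then $p(\ell)\leq g(\ell)$ for all $\ell\geq h_1$, and Theorem~\ref{thm:superlin} is proved.

\begin{thebibliography}{99}
\bibitem{AK} D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \textit{Trans. Moscow Math. Soc.} 23 (1970).
\bibitem{Au} J. Auslander, Mean-$L$-stable systems, \textit{Illinois J. Math.} 3 (1959).
\bibitem{BB} N. B\'edaride and J.-F. Bertazzon, Minoration of the complexity function associated to a translation on the torus, \textit{Monatsh. Math.} 171 (2013).
\bibitem{DDMP} S. Donoso, F. Durand, A. Maass and S. Petite, Interplay between finite topological rank minimal Cantor systems, $\mathcal S$-adic subshifts and their complexity, \textit{Trans. Amer. Math. Soc.} 374 (2021).
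\bibitem{DM} T. Downarowicz and A. Maass, Finite-rank Bratteli--Vershik diagrams are expansive, \textit{Ergodic Theory Dynam. Systems} 28 (2008).
\bibitem{Du} F. Durand, Linearly recurrent subshifts have a finite number of non-periodic subshift factors, \textit{Ergodic Theory Dynam. Systems} 20 (2000).
\bibitem{Es} B. Espinoza, Symbolic factors of $\mathcal S$-adic subshifts of finite alphabet rank, \textit{Ergodic Theory Dynam. Systems} 43 (2023); arXiv:2008.13689.
\bibitem{GZ} S. Gao and C. Ziegler, Topological factors of rank-one subshifts, \textit{Proc. Amer. Math. Soc. Ser. B} 7 (2020).
\bibitem{GM} S. Glasner and D. Maon, Rigidity in topological dynamics, \textit{Ergodic Theory Dynam. Systems} 9 (1989).
\bibitem{GH} N. Golestani and M. Hosseini, On topological rank of factors of Cantor minimal systems, \textit{Ergodic Theory Dynam. Systems} 42 (2022).
\bibitem{Ha} M. Handel, A pathological area preserving $C^\infty$ diffeomorphism of the plane, \textit{Proc. Amer. Math. Soc.} 86 (1982).
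\bibitem{HKM} B. Host, B. Kra and A. Maass, Complexity of nilsystems and systems lacking nilfactors, \textit{J. Anal. Math.} 124 (2014).
\bibitem{Ki} J. King, The commutant is the weak closure of the powers, for rank-1 transformations, \textit{Ergodic Theory Dynam. Systems} 6 (1986).
\bibitem{Lu} W. L\"uck, Survey on aspherical manifolds, in \textit{European Congress of Mathematics}, Eur. Math. Soc., Z\"urich, 2010.
\bibitem{Ra} G. Rauzy, Nombres alg\'ebriques et substitutions, \textit{Bull. Soc. Math. France} 110 (1982).
\bibitem{Sc} J.-P. Schreiber, Approximations diophantiennes et probl\`emes additifs dans les groupes ab\'eliens localement compacts, \textit{Bull. Soc. Math. France} 101 (1973).
\bibitem{SW} W. Stromquist and D. R. Woodall, Sets on which several measures agree, \textit{J. Math. Anal. Appl.} 108 (1985).
\end{thebibliography}

\end{document}
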